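\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\sB}{\mathscr{B}}

\begin{document}

\title[Three commuting unital CP maps on $M_2$ with no dilation]{Three commuting, unital, completely positive maps on the $2\times 2$ matrices that have no dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Completely positive map, dilation, Pauli matrices.}
\subjclass[2020]{46L55.}

\begin{abstract}
Shalit and Skeide found three commuting, unital, completely positive maps on the $6\times 6$ matrices with no minimal dilation and no dilation on a type I factor. This note derives their theorem from a short computation with the Pauli matrices. The computation excludes all dilations, and it works in every dimension greater than one.
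\end{abstract}

\maketitle

\section{Introduction}

\subsection{Definitions and the main result}

By a \emph{CP map} on $\sB(H)$ we mean a normal, completely positive contraction.

\begin{definition}\label{def:dil}
Let $T_1,T_2,T_3$ be commuting CP maps on $\sB(H)$. A \emph{dilation} $(p,K,\cB,\theta)$ of these maps consists of a Hilbert space $K\supseteq H$, a von Neumann algebra $\cB\subseteq\sB(K)$ which contains the projection $p$ onto $H$ and satisfies $p\cB p=\sB(H)$, and commuting normal $*$-endomorphisms $\theta_1,\theta_2,\theta_3$ of $\cB$, not necessarily unital, such that
\begin{equation}\label{eq:dil}
T_1^{k}T_2^{l}T_3^{m}(a)=p\,\theta_1^{k}\theta_2^{l}\theta_3^{m}(a)\,p ,\qquad a\in\sB(H),\quad k,l,m\geq 0 .
\end{equation}
The dilation is \emph{minimal} if the operators $\theta_1^{k}\theta_2^{l}\theta_3^{m}(a)$ generate $\cB$ and $p$ has central carrier $1$ in $\cB$.
\end{definition}

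The main theorem of Shalit and Skeide \cite{SS11} provides three commuting unital CP maps on $\sB(H)$, with $\dim H=6$, which have neither a minimal dilation nor a dilation in which $\cB$ is a type I factor. Both assertions are contained in the case $\dim H=6$ of the following result.

\begin{theorem}\label{thm:main}
For every Hilbert space $H$ with $\dim H\geq 2$, there are three commuting unital CP maps on $\sB(H)$ that have no dilation, minimal or not, on any von Neumann algebra.
\end{theorem}

\begin{remark}
When $\dim H=1$, the only unital CP map is the identity, which is its own dilation. The least possible dimension of a counterexample is therefore $2$. This answers the first question in \cite[Section 3]{SS11}. The number of maps cannot be lowered either, since two commuting CP maps on $\sB(H)$ always have a dilation \cite{Bhat98,Solel06}.
\end{remark}

\subsection{How does the proof compare with earlier ones?}

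The first counterexamples for three CP maps were nonunital. Shalit and Solel \cite[Section 5.3]{ShalitSolel} obtained them from their correspondence between semigroups of CP maps and representations of subproduct systems. The proof in \cite{SS11} takes these examples as its input. It unitalizes them, transfers a dilation of the unitalized maps back to the original ones, and shows that a minimal dilation has to act on a type I factor.

Later, Shalit and Skeide \cite[Section 18]{SS23} constructed three commuting unital CP maps, on an algebra with a one-dimensional direct summand, that have no dilation of any kind. So the existence of such triples is their result. To prove it, they attach a superproduct system to every dilation, find a subproduct system that embeds in no superproduct system, realize it by CP maps up to Morita equivalence, and unitalize.

The proof below uses no subproduct or superproduct systems, no unitalization and no analysis of minimality, and it quotes no theorem. The maps are unital from the start, and the contradiction is found by multiplying a few elements of $\cB$.

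Two ideas are borrowed from the dilation theory of contractions. The first is that of Parrott's example \cite{Parrott}: a dilation has no freedom where the dilated operator is already isometric, and commutation then forces further relations. The second is the shape of the example of Choi and Davidson \cite{ChoiDavidson}, which consists of four $3\times 3$ contractions of rank one with all products zero. For $\dim H=2$, the maps below have this shape on the three-dimensional space of traceless matrices. The additional ingredient here is that the forced relations are incompatible with the multiplication of the Pauli matrices.

\section{Proof of Theorem \ref{thm:main}}

Fix orthonormal vectors $e_1,e_2\in H$, and write $a_{jj}=\langle ae_j,e_j\rangle$ for $a\in\sB(H)$. Regard the matrices
\[
q=\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad
x=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
y=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\quad
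z=\begin{pmatrix}1&0\\0&-1\end{pmatrix}
\]
as operators on $H$ that vanish on $\{e_1,e_2\}^\perp$. They satisfy $y=ixz$ and $y^2=q$.

The three maps will send $z$ to $x$, $-x$ and $y$, respectively, and we label them by the set
\[
U=\{x,\,-x,\,y\}.
\]
The plan is to show that, in a dilation, the endomorphisms labelled $x$ and $-x$ differ by a sign on each of $x$, $y$ and $z$, after restriction to the range of $q$. The relation $y=ixz$ does not allow all three signs to change.

\begin{proposition}\label{prop:maps}
The formula
\begin{equation}\label{eq:maps}
T_u(a)=a_{11}\,\frac{I_H+u}{2}+a_{22}\,\frac{I_H-u}{2},\qquad u\in U,
\end{equation}
defines three commuting unital CP maps on $\sB(H)$, with $T_u(q)=I_H$ and $T_u(z)=u$.
\end{proposition}

\begin{proof}
Each summand is a vector state times a positive operator, so $T_u$ is normal and completely positive. Its values at $I_H$, $q$ and $z$ are read off from \eqref{eq:maps}. Every $v\in U$ has $v_{11}=v_{22}=0$, so $T_v(a)_{11}=T_v(a)_{22}=\frac12(a_{11}+a_{22})$. Hence
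\[
T_uT_v(a)=\tfrac12(a_{11}+a_{22})\,I_H ,
\]
which does not depend on $u,v\in U$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thm:main}]
Suppose that these maps have a dilation $(p,K,\cB,\theta)$, and let $\theta_u$ be the endomorphism corresponding to $T_u$. Since $q\leq p$, equation \eqref{eq:dil} and Proposition \ref{prop:maps} give $q\theta_u(q)q=q$ and $q\theta_u(z)q=u$. Both $q$ and $u$ are isometric on $qK$. Thus, if $c$ is either of the contractions $\theta_u(q)$, $\theta_u(z)$ and $\xi\in qK$, then $\|\xi\|=\|qc\xi\|\leq\|c\xi\|\leq\|\xi\|$, and so $c\xi=qc\xi$. That is,
\begin{equation}\label{eq:rigid}
\theta_u(q)q=q\quad\textrm{and}\quad\theta_u(z)q=u,\qquad u\in U .
\end{equation}
Consequently, for $u,v\in U$,
\[
\theta_u(v)q=\theta_u\big(\theta_v(z)q\big)q=\theta_u\theta_v(z)\,\theta_u(q)q=\theta_u\theta_v(z)\,q .
\]
The endomorphisms commute, so $\theta_u(v)q=\theta_v(u)q$. In particular,
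\begin{equation}\label{eq:sign}
\theta_{-x}(v)q=\theta_v(-x)q=-\theta_v(x)q=-\theta_x(v)q,\qquad v\in U .
\end{equation}
On the other hand, $y=ixz$ and $\theta_u(z)q=u=qu$ give
\begin{equation}\label{eq:product}
\theta_u(y)q=i\,\theta_u(x)\theta_u(z)q=i\,\big(\theta_u(x)q\big)u,\qquad u\in U .
\end{equation}
Combining the last two equations, we get
\[
-\theta_x(y)q
\overset{\eqref{eq:sign}}{=}\theta_{-x}(y)q
\overset{\eqref{eq:product}}{=}i\,\big(\theta_{-x}(x)q\big)(-x)
\overset{\eqref{eq:sign}}{=}i\,\big(\theta_x(x)q\big)x
\overset{\eqref{eq:product}}{=}\theta_x(y)q .
\]
Hence $\theta_x(y)q=0$. But then $q=\theta_x(q)q=\theta_x(y)^2q=0$, a contradiction.
\end{proof}

\section{Open problems}

The third question in \cite[Section 3]{SS11} asks for conditions under which a dilation exists. The example above suggests two small cases, which are not settled here.

\begin{enumerate}
\item Replace $u$ by $\lambda u$ on the right side of \eqref{eq:maps}, where $0\leq\lambda\leq1$. This again gives three commuting unital CP maps. For $\lambda=0$ they coincide, and so they have a dilation, while for $\lambda=1$ they have none. \emph{For which $\lambda$ is there a dilation?}

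\item \emph{Can one describe all commuting triples of unital CP maps on the $2\times2$ matrices that have a dilation?}
\end{enumerate}

\end{document}
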